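\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[colorlinks]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\dF}{\Delta F}
\newcommand{\dFt}{\Delta\tilde F}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\id}{\openone}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Sharp operational work fluctuation theorem\\
and a cube-root law for the quantum disadvantage}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Jarzynski equality turns nonequilibrium work measurements into an equilibrium free energy difference. For externally measured quantum work, conditioned on a measurement of the environment, Beyer and Strunz showed that it becomes an inequality, so that the free energy difference is overestimated. Here, we determine the size of this quantum disadvantage. We give the optimal form of the inequality for every closed or open protocol and prove a reverse inequality: the unavoidable quantum bias is at most the cube root of the norm of a double commutator, times a constant fixed by the first zero of the Airy function. The constant is optimal and independent of dimension and temperature. For $N$ independent units, and for driven interacting lattices of $N$ spins away from phase coexistence, we obtain the exact coefficient of the resulting $N^{1/3}$ law. For independent units, separable measurements leave a bias proportional to $N$, whereas a single entangled measurement, chosen without knowledge of any Hamiltonian, attains the optimal law.
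\end{abstract}

\maketitle

\paragraph*{Introduction---}
The Jarzynski equality (JE)~\cite{Jarzynski},
\begin{align}
\label{eq:JE}
\mathbb{E}[e^{-\beta w}]=e^{-\beta\dF},
\end{align}
gives access to a free energy difference $\dF$ through the work $w$ done on a system that starts in equilibrium at inverse temperature $\beta$ and is then driven at arbitrary speed. Its usual quantum version relies on two projective energy measurements~\cite{Campisi}, and hence on Hamiltonians from which $\dF$ could already be computed.

Beyer and Strunz proposed an operational alternative~\cite{BS}. A measurement on the environment splits the initial Gibbs state into subensembles $\rho_i$ with probabilities $p_i$, and the driving apparatus records the mean work $w[\rho_i]$ for each of them. This notion of work goes back to Ref.~\cite{AN}. Splitting into energy eigenstates leads to the one-time measurement schemes of Refs.~\cite{DPZ,Sone}. For every splitting, and for closed as well as open systems, Ref.~\cite{BS} proves
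\begin{align}
\label{eq:BS}
e^{-\beta\dFt}:=\sum_i p_i e^{-\beta w[\rho_i]}\le e^{-\beta\dF}.
\end{align}
The estimate $\dFt$ is exact in a quasiclassical case, and its bias otherwise was termed a quantum disadvantage. Two questions decide how useful this estimate can be.

(i) How large is the smallest bias for a given protocol? Equation~\eqref{eq:BS} fixes only its sign. For $N$ particles, a bias of order $N$ would be comparable to $\dF$ itself.

(ii) Can the smallest bias be reached without knowing the Hamiltonians? Otherwise the optimization would defeat the purpose of the scheme.

Quantum information theory provides a starting point. Matsumoto showed that the Belavkin--Staszewski relative entropy~\cite{BelSta} is the least classical relative entropy between ensembles that prepare two given states~\cite{Matsumoto} (see Refs.~\cite{Ruibal,Regula} for recent developments). Closest to the present work is Mosonyi's theorem that, for invertible inputs, barycentric R\'enyi divergences built from this entropy and from Umegaki's entropy have the same regularization~\cite{Mosonyi}. Together with Theorem~1 below, it can be used to show that the smallest quantum bias is $o(N)$ for independent identical units. That statement gives neither the order of the bias nor information on interacting systems.

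In this letter, we show that the quantum disadvantage obeys a cube-root law and compute its constant. Our main results are a reverse inequality for every finite quantum system (Theorem~2) and the matching asymptotics for large systems, interacting or not (Theorem~3). For independent units we also answer (ii) affirmatively, see Tab.~\ref{tab}. We first describe the scenario for a closed system and state the theorems. We then discuss the required measurements and turn to open systems. Proofs are given in the appendices.

\begin{table}
\begin{tabular}{l|c}
Measurement on the environment & Smallest $\dFt-\dF$\\ \hline
Arbitrary, according to Ref.~\cite{BS} & $\ge 0$\\ \hline
Separable & $N\Gamma_1$, $\ \Gamma_1>0$\\
Arbitrary & $\simeq a\,(cN/2)^{1/3}$\\
Fixed, Hamiltonians unknown & $\simeq a\,(cN/2)^{1/3}$\\ \hline
\end{tabular}
\caption{Bias of the free energy estimate for $N$ independent closed units with $[H_0,W]\neq0$, each purified by its environment. Here $\Gamma_1$ is the smallest bias for one unit, $-a$ is the first zero of the Airy function, and $c>0$ is defined in condition (II). The last three rows are proved in this letter.}
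\label{tab}
\end{table}

\paragraph*{Quantum scenario---}
All Hilbert spaces are finite dimensional. We write $\av{X}_\sigma=\tr[\sigma X]$, and $\|X\|$ is the operator norm. The system starts in $\rho_0=e^{-\beta H_0}/Z_0$. A protocol changes its Hamiltonian to $H_T$ and generates a unitary $U$. The mean work on an input state $\sigma$ is
\begin{align}
w[\sigma]=\av{W}_\sigma,\qquad W=U^\dag H_TU-H_0 .
\end{align}
A positive operator-valued measure (POVM) on the environment yields a decomposition $\Dec=\{(p_i,\rho_i)\}$ with $\sum_ip_i\rho_i=\rho_0$. If the environment purifies $\rho_0$, every decomposition arises in this way~\cite{HJW}. Our lower bounds on $\dFt$ therefore hold for any environment, and our upper bounds are achievable with a purifying one.

We introduce
\begin{align}
\label{eq:tau}
\tau=\frac{e^{-\beta(H_0+W)}}{Z_*},\qquad
\dF_*=-\frac1\beta\ln\frac{Z_*}{Z_0},
\end{align}
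where $Z_*$ normalizes $\tau$. For a closed system, $\dF_*=\dF$ and $\tau=U^\dag\rho_TU$, with $\rho_T$ the Gibbs state of $H_T$. The \emph{quantum disadvantage} of the protocol is
\begin{align}
\label{eq:Gamma}
\Gamma:=\min_{\Dec}\dFt-\dF_* .
\end{align}
We keep the symbol $\dF_*$ because all four theorems below hold for an arbitrary Hermitian $W$. This will cover open systems.

\paragraph*{Fluctuation theorem---}
Let $D(\sigma\|\rho)=\tr[\sigma(\ln\sigma-\ln\rho)]$ be the Umegaki relative entropy. The Belavkin--Staszewski relative entropy is $\hat D(\sigma\|\rho)=\tr[\rho\, r\ln r]$ with $r=\rho^{-1/2}\sigma\rho^{-1/2}$. It satisfies $\hat D\ge D$~\cite{HiaiPetz}. Matsumoto's characterization leads to the optimal form of Eq.~\eqref{eq:BS}.

\smallskip\noindent\textbf{Theorem 1.} \emph{Every decomposition satisfies
\begin{align}
\label{eq:sharp}
\sum_ip_ie^{-\beta w[\rho_i]}\le e^{-\beta(\dF_*+\Gamma)},
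\end{align}
with equality for a decomposition into linearly independent pure states, and
\begin{align}
\label{eq:variational}
\beta\Gamma=\min_\sigma\big\{\hat D(\sigma\|\rho_0)-D(\sigma\|\rho_0)+D(\sigma\|\tau)\big\}\ge0 .
\end{align}
Moreover, $\Gamma=0$ if and only if $[H_0,W]=0$.}\smallskip

For a large system, Eq.~\eqref{eq:variational} is an optimization over many-body states, and the size of $\Gamma$ cannot be read off from it. It turns out to be controlled by the double commutator
\begin{align}
C=[H_0,[W,H_0]]
\end{align}
and by the number $a=2.338\ldots$, where $-a$ is the largest zero of the Airy function $\Ai$.

\smallskip\noindent\textbf{Theorem 2.} \emph{For all $H_0$, $W$, and $\beta>0$,
\begin{align}
\label{eq:reverse}
\Gamma\le a\,\big(\|C\|/2\big)^{1/3}.
\end{align}
The constant $a$ cannot be lowered.}\smallskip

For a closed system, the fluctuation theorem thus becomes two-sided,
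\begin{align}
\dF\le\min_\Dec\dFt\le\dF+a\,\big(\|C\|/2\big)^{1/3}.
\end{align}

To obtain a matching lower bound, we consider a sequence of systems of size $N\to\infty$ at fixed $\beta$ with two properties.

(I) \emph{Extensivity.} The operators $H_0$ and $W$, and their multiple commutators with up to seven factors, have norm $O(N)$.

(II) \emph{Single phase.} There is a number $c$ such that $\av{C}_{\omega_N}/N\to c$ for every sequence of states with $D(\omega_N\|\tau)=o(N)$.

In particular, $c=\lim\av{C}_\tau/N$, which is nonnegative. In App.~\ref{app:conditions} we verify both conditions for $N$ independent identical units. We also verify them for translation-invariant spin lattices with finite-range interactions that are driven unitarily for a fixed time, provided $H_T$ has a unique translation-invariant equilibrium state. This includes all such chains at every positive temperature, and lattices of any dimension at high temperature~\cite{Araki,BR}.

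\smallskip\noindent\textbf{Theorem 3.} \emph{Under conditions} (I) \emph{and} (II),
\begin{align}
\label{eq:law}
\Gamma=a\,(cN/2)^{1/3}+o(N^{1/3}).
\end{align}

For a closed system with $c>0$, the right-hand side of Eq.~\eqref{eq:BS} can therefore be multiplied by the vanishing factor $\exp[-\beta a(cN/2)^{1/3}(1+o(1))]$, and the exponent is the best possible. At the same time, the bias per particle decays as $N^{-2/3}$. By Theorem~2, the bound $\Gamma=O(N^{1/3})$ needs only condition (I), so it persists at phase transitions.

The exponent has a simple heuristic explanation. Let a subensemble be coherent over an energy window $\delta E$. Its probability is limited by the Boltzmann weight at the top of the window, while its work is counted from the mean energy. This produces a bias of order $\delta E$. On the other hand, narrowing the coherence of the ideal input $\tau$ to $\delta E$ amounts to an evolution under $H_0$ for a random time of order $1/\delta E$, which costs an energy of order $\av{C}_\tau/\delta E^2$. The sum is smallest for $\delta E\sim\av{C}_\tau^{1/3}$. The best window profile is the ground state of a particle in a linear potential with a hard wall. The same Airy profile is known from phase estimation at fixed mean photon number~\cite{Phase}.

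\paragraph*{Experimental relevance---}
Reference~\cite{BS} observes that the bias can be removed by optimizing $U$ as well as $\Dec$. By Theorem~1, this requires a unitary that maps an eigenbasis of $H_0$ onto one of $H_T$, which is a severe demand for a many-body system. Theorems~2 and~3 show that the free energy \emph{density} is accessible without such control.

The price is entanglement in the measurement. Consider $N$ independent identical units, each with its own environment, so that $H_0$ and $W$ are sums of identical single-unit terms. Let $\Gamma_1$ be the disadvantage of one unit. The symbols $\dFt$, $\dF_*$, and $\Gamma$ refer to all $N$ units.

\smallskip\noindent\textbf{Theorem 4.} (a) \emph{If all POVM elements are fully separable across the $N$ environments, then $\dFt\ge\dF_*+N\Gamma_1$.}

(b) \emph{Let each unit and its environment have dimension $d$ and be in a pure joint state. There is a POVM, depending only on $d$ and $N$, such that
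\begin{align}
\label{eq:blind}
\dFt\le\dF_*+\Gamma+9d^2\beta^{-1}\ln N+O(1)
\end{align}
for every choice of single-unit Hamiltonians, protocol, temperature, and purification. The last term depends on this choice but is bounded in $N$.}\smallskip

Part (a) includes adaptive measurements of one environment after another. For purifying environments it is saturated by repeating the best single-unit measurement. Part (b) shows that ignorance of the Hamiltonians changes neither the exponent nor the constant in Eq.~\eqref{eq:law}.

As an example, take $N$ spins $1/2$ with total spin $\mathbf S$ and a sudden quench from $H_0=-\epsilon S_x$ to $H_T=-\epsilon S_z$, with $\epsilon>0$. Here $\dF=0$. Every eigenvector of $H_0$ has $\av{H_T}=0$, so any decomposition into energy eigenstates gives the extensive bias $N\beta^{-1}\ln\cosh(\beta\epsilon/2)$. In contrast, $C=\epsilon^3S_z$, and Theorem~3 gives
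\begin{align}
\label{eq:example}
\Gamma\simeq a\,\epsilon\,\Big[\frac N4\tanh\frac{\beta\epsilon}{2}\Big]^{1/3}.
\end{align}
The right-hand side of Eq.~\eqref{eq:reverse} equals $a\epsilon(N/4)^{1/3}$. Taking $N\to\infty$ and then $\beta\to\infty$ proves that its constant is optimal.

Like Eq.~\eqref{eq:BS}, these statements concern exact probabilities and conditional means. The exponential average can be dominated by rare outcomes, and we make no claim about the number of runs or the circuit complexity of the measurement.

\paragraph*{Open systems---}
We use the model of Ref.~\cite{BS}. The unitary driving is interrupted at times $t_1<\dots<t_R=T$ by quantum channels, the $n$th of which preserves the Gibbs state $\varrho_n$ of the instantaneous Hamiltonian $H_n$. Let $\sigma_n^-$ and $\sigma_n^+$ be the states before and after this channel, and let $\sigma_0^+=\sigma$. The work
\begin{align}
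w[\sigma]=\sum_{n=1}^R\big(\av{H_n}_{\sigma_n^-}-\av{H_{n-1}}_{\sigma_{n-1}^+}\big)
\end{align}
is linear in $\sigma$ and so defines a Hermitian $W$. The entropy production, including a final relaxation to equilibrium, is
\begin{align}
\Sigma[\sigma]:={}&\beta(w[\sigma]-\dF)+D(\sigma\|\rho_0)\notag\\
={}&\sum_{n=1}^{R-1}\big[D(\sigma_n^-\|\varrho_n)-D(\sigma_n^+\|\varrho_n)\big]+D(\sigma_R^-\|\varrho_R).
\end{align}
The second line holds because $\sigma_{n-1}^+$ and $\sigma_n^-$ have equal entropy. By monotonicity of $D$, it shows that $\Sigma\ge0$. The first line and Eq.~\eqref{eq:tau} give $\Sigma[\sigma]=\beta(\dF_*-\dF)+D(\sigma\|\tau)$, an instance of the mismatch cost identity~\cite{Mismatch}. Hence $\tau$ is the least dissipative input, with $\Sigma_{\min}=\beta(\dF_*-\dF)$, and Theorem~1 reads
\begin{align}
\label{eq:open}
\max_\Dec\sum_ip_ie^{-\beta w[\rho_i]}=e^{-\beta\dF}\,e^{-\Sigma_{\min}}\,e^{-\beta\Gamma}.
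\end{align}
The gap in the open-system inequality of Ref.~\cite{BS} thus has two parts. The dissipative part $\Sigma_{\min}$ can be present even if all operators commute, and no initial measurement removes it. The quantum part $\Gamma$ always obeys Theorem~2. It obeys Theorem~3 whenever (I) and (II) hold, in particular for independent open units, to which Theorem~4 applies as well.

\paragraph*{Conclusion---}
We have found the optimal form of the operational work fluctuation theorem and the size of the associated quantum disadvantage. The disadvantage is strictly positive unless $H_0$ and $W$ commute, but it grows only as the cube root of the system size, with an explicit coefficient. For independent units, an extensive quantum bias results from measuring the environments separately, and it can be avoided without knowing the Hamiltonians.

Two questions remain open. One is whether a Hamiltonian-independent measurement attains Eq.~\eqref{eq:law} for interacting systems. The other is how the result changes when only part of a purification is accessible.

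\appendix

\section{Proof of the optimal inequality}
\label{app:optimal}

Throughout the appendices, $S$ is the von Neumann entropy and
\begin{align}
K&=-\ln\rho_0, & G&=-\ln\tau,\notag\\
P&=i[G,K], & M&=i[P,K]=\beta^3C .
\end{align}
Then $G-K=\beta(W-\dF_*)$. The classical Gibbs variational principle gives
\begin{align}
\label{eq:Gibbs}
\beta(\dFt-\dF_*)&=-\ln\sum_ip_ie^{-\av{G-K}_{\rho_i}}\notag\\
&=\min_q\big\{D(q\|p)+\av{G-K}_{\sigma_q}\big\},
\end{align}
where $q$ runs over probability distributions and $\sigma_q=\sum_iq_i\rho_i$. Note that $\av{G-K}_\sigma=D(\sigma\|\tau)-D(\sigma\|\rho_0)$.

The entropy $\hat D$ does not increase under channels and reduces to the classical relative entropy for commuting states~\cite{Matsumoto}. Applied to the preparation $i\mapsto\rho_i$, this gives $D(q\|p)\ge\hat D(\sigma_q\|\rho_0)$. Hence Eq.~\eqref{eq:Gibbs} is at least the minimum in Eq.~\eqref{eq:variational}, which exists by continuity.

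Conversely, let $\sigma$ be a minimizer. Following Ref.~\cite{Matsumoto}, diagonalize $\rho_0^{-1/2}\sigma\rho_0^{-1/2}=\sum_ir_i\kb{e_i}$ and set
\begin{align}
p_i\rho_i=\rho_0^{1/2}\kb{e_i}\rho_0^{1/2},\qquad q_i=r_ip_i .
\end{align}
Then $\sigma_q=\sigma$ and $D(q\|p)=\hat D(\sigma\|\rho_0)$, so this decomposition attains the bound. This proves Eqs.~\eqref{eq:sharp} and~\eqref{eq:variational}.

The last claim of Theorem~1 follows from Eqs.~\eqref{eq:reverse} and~\eqref{eq:law}, whose proofs do not use it. If $[H_0,W]=0$, then $C=0$ and $\Gamma=0$. Otherwise, write $\tau=\sum_b\tau_b\kb{b}$. The expression
\begin{align}
\av{M}_\tau=\sum_{b,b'}|K_{bb'}|^2(\tau_b-\tau_{b'})(\ln\tau_b-\ln\tau_{b'})
\end{align}
is always nonnegative, and here it is positive since $[K,\tau]\ne0$. By Eq.~\eqref{eq:law}, the disadvantage of $N$ copies diverges. Product decompositions bound it by $N$ times that of one copy, so the latter is positive. \done

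\section{Proof of the reverse inequality}
\label{app:reverse}

Let $f$ be a real, absolutely continuous function with $\int f^2=1$ and $\int f'^2<\infty$, and let $\hat f$ be its unitary Fourier transform. For Hermitian $X$, Plancherel's identity in an eigenbasis of $X$ gives
\begin{align}
\label{eq:smooth}
\mathcal T_{f,X}[\sigma]&:=\int\diff E\,f(E-X)\,\sigma f(E-X)\notag\\
&=\int\diff t\,|\hat f(t)|^2e^{-itX}\sigma e^{itX}.
\end{align}
The probability density $|\hat f|^2$ is even and has second moment $\int f'^2$. Taylor's theorem therefore implies
\begin{align}
\label{eq:heating}
\av{G}_{\mathcal T_{f,X}[\sigma]}-\av{G}_\sigma\le\tfrac12\big\|[X,[X,G]]\big\|\int f'^2 .
\end{align}

Now let $f$ vanish for $x\le0$, with $\int xf^2<\infty$. Put $z=\int e^{-x}f^2\le1$ and $\ket{\phi_{bE}}=f(E-K)\ket b$, where $\ket b$ are the eigenvectors of $\tau$. Since
\begin{align}
\sum_b\int\diff E\,e^{-E}\kb{\phi_{bE}}
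&=\int\diff E\,e^{-E}f(E-K)^2\notag\\
&=z\,e^{-K},
\end{align}
the normalized vectors $\phi_{bE}$ with weights $p_{bE}=e^{-E}\|\phi_{bE}\|^2/z$ form a continuous decomposition of $\rho_0$. A finite decomposition with the same $\dFt$ exists by Carath\'eodory's theorem, applied to the compact set of pairs $(\omega,e^{-\beta w[\omega]})$.

In Eq.~\eqref{eq:Gibbs} we insert the probability density $q_{bE}=\tau_b\|\phi_{bE}\|^2$. Then $\sigma_q=\mathcal T_{f,K}[\tau]$ and $\av K_{\sigma_q}=\av K_\tau$. Using $\int\diff E\,Ef(E-K)^2=K+\int xf^2$, we find
\begin{align}
D(q\|p)=\ln z-S(\tau)+\av K_\tau+\int xf^2 .
\end{align}
With $S(\tau)=\av G_\tau$ and $\ln z\le0$, this yields
\begin{align}
\label{eq:trial}
\beta\Gamma\le\int xf^2+\av G_{\mathcal T_{f,K}[\tau]}-\av G_\tau .
\end{align}

Let $\varphi(u)$ be the normalized function proportional to $\Ai(u-a)$ for $u\ge0$ and zero otherwise. It satisfies $\varphi(0)=0$ and $-\varphi''+u\varphi=a\varphi$ on $u>0$, so
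\begin{align}
\int\varphi'^2+\int u\varphi^2=a .
\end{align}
For $f(x)=L^{-1/2}\varphi(x/L)$, Eqs.~\eqref{eq:heating} and~\eqref{eq:trial} give
\begin{align}
\beta\Gamma\le L\int u\varphi^2+\frac{\|M\|}{2L^2}\int\varphi'^2 .
\end{align}
The choice $L^3=\|M\|/2$, or $L\to0$ if $M=0$, proves Eq.~\eqref{eq:reverse}. Optimality of the constant follows from Theorem~3, as shown below Eq.~\eqref{eq:example}. \done

\section{Proof of the cube-root law}
\label{app:law}

By condition (I) and Taylor's theorem,
\begin{align}
\label{eq:Taylor}
e^{itK}Ge^{-itK}=G-tP+\tfrac12t^2M+O(N|t|^3)
\end{align}
in operator norm, uniformly in $t$.

\subsection{Upper bound}

Take $L=\kappa N^{1/3}$ in Eq.~\eqref{eq:trial}, with $\kappa>0$. Writing $\tau(t)=e^{-itK}\tau e^{itK}$, we have
\begin{align}
\frac{\beta\Gamma}{N^{1/3}}\le\kappa\int u\varphi^2
+\int\diff s\,|\hat\varphi(s)|^2\,\frac{\av G_{\tau(s/L)}-\av G_\tau}{N^{1/3}} .
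\end{align}
Since $\av P_\tau=0$, the last fraction tends to $\beta^3cs^2/(2\kappa^2)$ for fixed $s$, by Eq.~\eqref{eq:Taylor}. Its modulus is at most $\|M\|s^2/(2\kappa^2N)$. Dominated convergence gives
\begin{align}
\limsup_{N\to\infty}\frac{\beta\Gamma}{N^{1/3}}\le\kappa\int u\varphi^2+\frac{\beta^3c}{2\kappa^2}\int\varphi'^2 .
\end{align}
Choose $\kappa^3=\beta^3c/2$, or let $\kappa\to0$ if $c=0$. This proves the upper bound in Eq.~\eqref{eq:law}, and the whole theorem if $c=0$.

From now on $c>0$, and we set
\begin{align}
J=\beta^3cN,\qquad L=(J/2)^{1/3}.
\end{align}
It remains to show $\beta\Gamma\ge aL-o(L)$. We bound $\beta\Gamma$ from below by a relative entropy plus a potential energy in $K$. We then show that the relative entropy dominates a truncated kinetic energy $P^2/2J$, and bound the sum by an uncertainty relation.

\subsection{Reduction to one subensemble}

Take an optimal decomposition. The numbers $\av{G-K}_{\rho_i}$ can be sorted into at most $2\beta\|W\|+1=O(N)$ intervals of unit length. Select the interval that contributes most to the sum in Eq.~\eqref{eq:Gibbs}, and merge its terms $p_i\rho_i$ into $p\sigma$, where $\sigma$ is a state. Then $p\sigma\le\rho_0$, and $\av{G-K}_\sigma$ lies in the same interval. Hence
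\begin{align}
\beta\Gamma\ge-\ln p+\av{G-K}_\sigma-O(\ln N).
\end{align}
Let $\sigma=\sum_ks_k\kb{\psi_k}$ be a spectral decomposition with $s_k>0$, and define
\begin{align}
E_k=\ln\av{e^K}_{\psi_k}.
\end{align}
Conjugating $ps_k\kb{\psi_k}\le e^{-K}$ with $e^{K/2}$ gives $ps_ke^{E_k}\le1$. We take logarithms and average with the weights $s_k$ to get $-\ln p\ge-S(\sigma)+\sum_ks_kE_k$. Therefore
\begin{align}
\label{eq:reduction}
\beta\Gamma\ge D(\sigma\|\tau)+\sum_ks_k\av{E_k-K}_{\psi_k}-O(\ln N).
\end{align}
Each term of the sum is nonnegative by Jensen's inequality. The upper bound on $\Gamma$ thus implies
\begin{align}
\label{eq:apriori}
D(\sigma\|\tau)=O(N^{1/3}).
\end{align}

\subsection{Relative entropy and kinetic energy}

The first lemma is an entropic version of IMS localization~\cite{CFKS}.

\smallskip\noindent\textbf{Lemma 1.} \emph{Let $X=P$ or $X=M$. There are states $\omega_m$ and probabilities $\pi_m$ such that $X$ has the same distribution in $\sum_m\pi_m\omega_m$ as in $\sigma$, the variance of $X$ in each $\omega_m$ is at most $N$, and}
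\begin{align}
\label{eq:IMS}
\sum_m\pi_mD(\omega_m\|\tau)\le D(\sigma\|\tau)+O(\ln N).
\end{align}

\emph{Proof.} Let $\ell=\sqrt N$, and let $\chi(x)=\cos(\pi x/2\ell)$ for $|x|\le\ell$ and zero otherwise. For $\theta\in[0,\ell)$, the operators $\chi_m=\chi(m\ell+\theta-X)$, $m\in\mathbb Z$, satisfy $\sum_m\chi_m^2=\id$. At most $2\|X\|/\ell+3$ of them are nonzero. Set $\pi_m\omega_m=\chi_m\sigma\chi_m$. The first two claims hold because $\chi_m$ commutes with $X$ and is supported on a spectral interval of length $2\ell$.

Averaged over $\theta$, the state $\bar\omega=\sum_m\pi_m\omega_m$ equals $\mathcal T_{f,X}[\sigma]$ with $f=\chi/\sqrt\ell$, for which $\int f'^2=\pi^2/(4N)$. By Eq.~\eqref{eq:heating} and condition (I), there is a $\theta$ with $\av G_{\bar\omega}\le\av G_\sigma+O(1)$. Moreover,
\begin{align}
\sum_m\pi_mS(\omega_m)&\ge S(\bar\omega)+\sum_m\pi_m\ln\pi_m\notag\\
&\ge S(\sigma)-O(\ln N),
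\end{align}
since the channel $\sigma\mapsto\bar\omega$ is unital. Equation~\eqref{eq:IMS} follows from $D(\omega\|\tau)=\av G_\omega-S(\omega)$. \done

\smallskip
To control rare large values of $P$ we use the function
\begin{align}
h(x)=\frac{x}{1+x/\sqrt N}=\sqrt N-\frac{N}{\sqrt N+x}.
\end{align}
It is operator monotone on $x>-\sqrt N$. It satisfies $h(x)\le\min\{x,\sqrt N\}$ for $x\ge0$, and $h(x)\ge x-2x^2/\sqrt N$ for $x\ge-\sqrt N/2$.

\smallskip\noindent\textbf{Lemma 2.} \emph{The state $\sigma$ satisfies}
\begin{align}
\av{(M-J)^2}_\sigma&=o(N^2),\label{eq:mass}\\
\av{h(P^2/2J)}_\sigma&\le D(\sigma\|\tau)+o(L).\label{eq:kinetic}
\end{align}

\emph{Proof.} Let $\mathcal B$ be the set of states with $D(\omega\|\tau)\le\sqrt N$. Condition (II), applied to a maximizing sequence, gives
\begin{align}
\label{eq:uniform}
\max_{\omega\in\mathcal B}|\av M_\omega-J|=o(N).
\end{align}
Use Lemma~1 with $X=M$. By Eq.~\eqref{eq:apriori} and Markov's inequality, the $\omega_m$ outside $\mathcal B$ have total probability $O(N^{-1/6})$. Hence $\av{(M-J)^2}_\sigma\le N+o(N^2)+O(N^{2-1/6})$, which is Eq.~\eqref{eq:mass}.

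For any state $\omega$, the inequality $D(e^{-itK}\omega e^{itK}\|\tau)\ge0$ and Eq.~\eqref{eq:Taylor} give
\begin{align}
D(\omega\|\tau)\ge t\av P_\omega-\tfrac12t^2\av M_\omega-O(N|t|^3).
\end{align}
Let $\omega\in\mathcal B$. The choices $t=\pm N^{-1/4}$ show that $\av P_\omega=O(N^{3/4})$. Next choose $t=\av P_\omega/J=O(N^{-1/4})$. By Eq.~\eqref{eq:uniform}, the right-hand side is then at least $(1-o(1))\av P_\omega^2/2J$. Thus
\begin{align}
\label{eq:transport}
\min\big\{\av P_\omega^2/2J,\sqrt N\big\}\le(1+o(1))\,D(\omega\|\tau)
\end{align}
uniformly on $\mathcal B$. Outside $\mathcal B$ this inequality is trivial. Lemma~1 with $X=P$ now gives
\begin{align}
\av{h(P^2/2J)}_\sigma
&\le\sum_m\pi_m\min\Big\{\frac{\av P_{\omega_m}^2+N}{2J},\sqrt N\Big\}\notag\\
&\le(1+o(1))\,D(\sigma\|\tau)+O(\ln N).
\end{align}
Together with Eq.~\eqref{eq:apriori}, this proves Eq.~\eqref{eq:kinetic}. \done

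\subsection{Uncertainty relation}

We adapt the factorization method for Schr\"odinger operators to the pair $K,P$, whose commutator is only approximately a number.

\smallskip\noindent\textbf{Lemma 3.} \emph{For $0<\lambda<a$ there is a real, smooth, compactly supported function $\gamma$ such that $v=-\gamma'-\gamma^2$ satisfies
\begin{align}
\label{eq:scalar}
Lv(x/L)+x+e^{-x}\ge\lambda L
\end{align}
for all real $x$, once $L$ is sufficiently large.}

\emph{Proof.} Choose $\eta>0$ with $\lambda+2\eta<a$. For small $\varepsilon>0$, the solution $y(u)=\Ai(u-\lambda)+\varepsilon\Bi(u-\lambda)$ of $y''=(u-\lambda)y$ is positive on $[-2\eta,\infty)$ and has $y'(\lambda)<0$. As $y\to\infty$ for $u\to\infty$, there is a $u_1>\lambda$ with $y'(u_1)=0$. Set $\gamma_0=y'/y$ on $[-2\eta,u_1]$ and $\gamma_0=0$ on $[u_1,\infty)$. Extend it to the left as a compactly supported Lipschitz function. Then
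\begin{align}
\gamma_0'+\gamma_0^2\le u-\lambda
\end{align}
almost everywhere on $[-2\eta,\infty)$. Let $\gamma$ be the convolution of $\gamma_0$ with a smooth even probability density supported in $[-\eta,\eta]$. By Jensen's inequality, $v(u)+u\ge\lambda$ for $u\ge-\eta$. This proves Eq.~\eqref{eq:scalar} for $x\ge-\eta L$.

For $x<-\eta L$ we have $L<|x|/\eta$, so it suffices that $e^{|x|}\ge[1+(\lambda+\max|v|)/\eta]\,|x|$. This holds for all $|x|>\eta L$ if $L$ is large. \done

\smallskip
Fix $\lambda$ and $\gamma$. For each $k$, put $g(x)=L^{-1}\gamma((E_k-x)/L)$ and $\hat u_k=(E_k-K)/L$. All estimates below are uniform in $k$. Expanding $(P+iJg(K))(P-iJg(K))\ge0$ gives
\begin{align}
\label{eq:factor}
\frac{P^2}{2J}\ge B_k:=\frac i2[P,g(K)]-\frac J2g(K)^2 .
\end{align}
To evaluate the commutator, write $g(x)=\int\diff s\,\tilde g(s)e^{isx}$. By scaling, $\int s^2|\tilde g|=O(L^{-3})=O(1/N)$. Condition (I) gives $e^{isK}Pe^{-isK}=P-sM+O(Ns^2)$, and hence
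\begin{align}
i[P,e^{isK}]=isMe^{isK}+O(Ns^2).
\end{align}
Integration against $\tilde g$ yields $i[P,g(K)]=Mg'(K)+O(1)$. Since $J=2L^3$, we obtain in operator norm
\begin{align}
\label{eq:Bk}
B_k=Lv(\hat u_k)-\frac{(M-J)\gamma'(\hat u_k)}{2L^2}+O(1).
\end{align}
In particular, $\|B_k\|=O(L)\le\sqrt N/2$ for large $N$. We may therefore apply $h$ to Eq.~\eqref{eq:factor} and find
\begin{align}
h(P^2/2J)\ge h(B_k)\ge B_k-O(N^{1/6}).
\end{align}

Take the expectation value in $\psi_k$ and average with the weights $s_k$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:mass}, the second term of Eq.~\eqref{eq:Bk} contributes at most $O(L^{-2})\av{(M-J)^2}_\sigma^{1/2}=o(L)$ in modulus. With Eq.~\eqref{eq:kinetic} we arrive at
\begin{align}
\label{eq:almost}
D(\sigma\|\tau)\ge\sum_ks_k\av{Lv(\hat u_k)}_{\psi_k}-o(L).
\end{align}
Finally, insert $x=E_k-K$ in Eq.~\eqref{eq:scalar}. Because $\av{e^{K-E_k}}_{\psi_k}=1$,
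\begin{align}
\label{eq:final}
\av{Lv(\hat u_k)}_{\psi_k}+\av{E_k-K}_{\psi_k}\ge\lambda L-1 .
\end{align}
Equations~\eqref{eq:reduction}, \eqref{eq:almost}, and~\eqref{eq:final} give $\beta\Gamma\ge\lambda L-o(L)$. As $\lambda<a$ was arbitrary, Theorem~3 follows. \done

\section{Systems satisfying (I) and (II)}
\label{app:conditions}

\subsection{Independent units}

Commutators of sums of single-unit operators are again such sums, which gives (I). Here $\tau=\tau_1^{\otimes N}$. Let $\omega^{(1)}$ be the average single-unit marginal of $\omega_N$. Subadditivity and concavity of the entropy give $D(\omega_N\|\tau)\ge ND(\omega^{(1)}\|\tau_1)$. If the left-hand side is $o(N)$, then $\omega^{(1)}\to\tau_1$ by Pinsker's inequality. This gives (II), with $c$ the expectation value of the single-unit double commutator in $\tau_1$.

\subsection{Interacting lattices}

Consider spins on a periodic cubic lattice of fixed dimension with $N$ sites. The Hamiltonians $H_t$, $0\le t\le T$, come from a translation-invariant finite-range interaction that is bounded and piecewise continuous in $t$. Neither the interaction nor $T$ depends on $N$. We use the following consequence of the Lieb--Robinson bound~\cite{NSY}. A local operator conjugated with $U$ or $U^\dag$ can be approximated by operators supported within distance $r$, with an error exponentially small in $r$ uniformly in $N$, and it converges in norm as $N\to\infty$.

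Thus $H_0$ and $W$ have the form $\sum_x\sum_{r\ge0}X_{x,r}$, where $X_{x,r}$ is supported within distance $r$ of site $x$ and $\|X_{x,r}\|$ decays exponentially in $r$, uniformly in $x$ and $N$. Such operators have norm $O(N)$. They are closed under commutators, because $[X_{x,r},Y_{y,s}]$ vanishes unless $|x-y|\le r+s$ and is supported within distance $r+2s$ of $x$. This proves (I).

Now let $D(\omega_N\|\tau)=o(N)$, and let $\omega_N'$ be the average of $U\omega_NU^\dag$ over all translations. By convexity,
\begin{align}
\label{eq:free}
D(\omega_N'\|\rho_T)=\beta\av{H_T}_{\omega_N'}-S(\omega_N')+\ln Z_T=o(N),
\end{align}
where $Z_T=\tr e^{-\beta H_T}$. Every weak-$*$ limit point $\omega$ of $\omega_N'$ is a translation-invariant state of the infinite lattice. Along the corresponding subsequence the energy densities converge. By subadditivity, $\limsup S(\omega_N')/N$ is at most the entropy density of $\omega$. Equation~\eqref{eq:free} and the variational principle for the pressure~\cite{BR} then show that $\omega$ minimizes the free energy density. By assumption the minimizer is unique, so $\omega_N'$ converges to it.

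Let $h_T$ be the local term whose translates sum to $H_T$. Translation invariance gives
\begin{align}
\av C_{\omega_N}/N=\av{[UH_0U^\dag,[h_T,UH_0U^\dag]]}_{\omega_N'} .
\end{align}
By the locality estimates above, the operator on the right converges in norm to a quasilocal observable. The expectation values therefore converge to a limit that does not depend on the sequence $\omega_N$. This proves (II). \done

\section{Separable and Hamiltonian-independent measurements}
\label{app:measurements}

Let $\rho_{0,1}$ and $W_1$ be the initial state and work operator of one unit.

\subsection{Separable measurements}

For a single-unit state $\omega$, let $\Phi_1(\omega)$ be the supremum of $\sum_ip_i\exp(-\beta\av{W_1}_{\omega_i})$ over its decompositions. This function is concave, and $\rho_{0,1}$ is an interior point of the state space. Hence there is a supporting Hermitian operator $Y$ with $\av Y_{\rho_{0,1}}=\Phi_1(\rho_{0,1})$ and
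\begin{align}
\av Y_\omega\ge\Phi_1(\omega)\ge e^{-\beta\av{W_1}_\omega}
\end{align}
for all $\omega$. It follows that $e^{-\beta w[\rho]}\le\av{Y^{\otimes N}}_\rho$ for product states $\rho$ and, by convexity, for separable states. A separable POVM on independent environments produces separable conditional states. Thus
\begin{align}
\sum_ip_ie^{-\beta w[\rho_i]}\le\Phi_1(\rho_{0,1})^N=e^{-\beta(\dF_*+N\Gamma_1)},
\end{align}
which is Theorem~4(a). \done

\subsection{Hamiltonian-independent measurement}

Write the joint state of one unit and its environment as $(V\otimes\id)\sum_j\ket j\ket j$. The $d\times d$ matrix $V$ is invertible, since $VV^\dag=\rho_{0,1}$. A POVM $\A=\{\A_i\}$ on the $N$ environments produces the unnormalized states $\tilde\rho_i=V^{\otimes N}\A_i^{\mathsf T}V^{\dag\otimes N}$. For any invertible $V$ and Hermitian $X$, define
\begin{align}
\Phi(\A;V,X)=\sum_i\tr[\tilde\rho_i]\exp\Big(-\frac{\tr[\tilde\rho_iX^{(N)}]}{\tr[\tilde\rho_i]}\Big),
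\end{align}
where $X^{(N)}$ is the sum of $X$ over all units. For the true $V$ and $X=\beta W_1$, this equals $e^{-\beta\dFt}$. Rescaling $V$ multiplies $\Phi$ by a constant, so by Theorem~1 a maximizing POVM exists for every pair $(V,X)$.

Let $\mathcal G_N$ be the set of such pairs whose $3d^2$ real parameters are multiples of $N^{-2}$ in $[-N,N]$. It has at most $(2N^3+1)^{3d^2}$ elements. Our measurement draws a pair uniformly from $\mathcal G_N$, performs a maximizing POVM for it, and records both the pair and the outcome. It depends only on $d$ and $N$.

Fix the true pair $(V,X)$. For large $N$, the set $\mathcal G_N$ contains a pair $(V',X')$ at distance $O(N^{-2})$ from it. The operator $\Theta=(V'V^{-1})^{\otimes N}$ then satisfies $\|\Theta-\id\|=O(1/N)$. Replacing $V$ by $V'$ maps $\tilde\rho_i$ to $\Theta\tilde\rho_i\Theta^\dag$. This changes its trace by a factor $1+O(1/N)$ and the normalized state by $O(1/N)$ in trace norm, uniformly in $\A_i$. Since $\|X^{(N)}\|=O(N)$ and $\|X^{(N)}-X'^{(N)}\|=O(1/N)$, each exponent changes by $O(1)$. Thus $\Phi(\A;V,X)$ and $\Phi(\A;V',X')$ agree up to a factor $\zeta$ that is independent of $\A$ and $N$.

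Keep only the outcomes in which $(V',X')$ was drawn, and let $\A'$ be the POVM used there. Then
\begin{align}
e^{-\beta\dFt}\ge\frac{\Phi(\A';V,X)}{|\mathcal G_N|}
&\ge\frac{\max_\A\Phi(\A;V',X')}{\zeta|\mathcal G_N|}\notag\\
&\ge\frac{e^{-\beta(\dF_*+\Gamma)}}{\zeta^2|\mathcal G_N|}.
\end{align}
Taking logarithms proves Eq.~\eqref{eq:blind}. \done

\end{document}
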